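\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Exact bound on the field-evaporation threshold of rough surfaces\\ and its application to Si(001)}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Field evaporation from a periodic surface of arbitrary shape is analyzed within continuum electrostatics, allowing for any local dielectric and Thomas-Fermi screening. We prove that the activation energy, defined by lifting the ion and relaxing its lateral position, never exceeds the M\"uller-Schottky value for the same binding energy, work function and {\it macroscopic} field. Equality holds only for a flat ideal conductor. M\"uller's evaporation field is therefore a sharp ceiling for all such surfaces, whatever their local fields. The proof rests on a new inequality for the reflection of evanescent waves, valid at any amplitude of roughness. We also obtain a lower bound on the activation energy and a ceiling for finite supercells. With published binding energies for Si(001), the ceilings are 3.42, 3.71 and 3.77~V/\AA\ for adatom, step and terrace atoms, and they rise by about 0.27~V/\AA\ in the supercell used for those energies.
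\end{abstract}

\maketitle

\section{Introduction}
The removal of single atoms by a strong electric field underlies atom probe tomography and several methods of surface manipulation. Its rate is controlled by an activation energy, which vanishes at a threshold field. The classical estimate of this threshold is M\"uller's formula \cite{muller}, in which an ion crosses the Schottky hump formed by the applied field and its own image. The formula is derived for a flat ideal conductor. Real atoms leave from steps, kinks and adatom sites, and on a semiconductor the field also penetrates the solid \cite{forbes,marquis}.

These effects have been examined one surface at a time. Ono and Hirose \cite{ono} computed activation energies for three sites on Si(001) from first principles. They placed the adatom threshold between 3.0 and 3.5~V/\AA, found higher thresholds for step and terrace atoms, and attributed the order to bond strength rather than to the local field. Later calculations treated adatoms and kinks on metals \cite{sanchez,yao,ashton}. Ashton {\it et al.} \cite{ashton} found that, for tungsten, the image-hump model gives nearly the right threshold but barriers that are too high. On the analytical side, the image potential of a rough surface has been expanded in powers of the corrugation \cite{rahman,clinton,solis}. Such expansions do not control a step or an adatom, whose height is comparable to the distance of the hump from the surface. We know of no earlier bound on the barrier that is sharp and holds for every shape.

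In this paper, we prove such a bound. For every periodic arrangement of conducting, dielectric and screening matter, the binding energy and work function alone fix a ceiling on the threshold, and only the flat ideal conductor reaches it. This turns the observation of Ref.~\cite{ono} that defects evaporate before flat terraces into a general statement, within the continuum description of the departing ion. We perform no electronic-structure calculation, and our bounds are not claimed for Kohn-Sham energies.

Section~\ref{sec:td} defines the activation energy and the class of surfaces. Section~\ref{sec:rd} states the bound, proves it, and applies it to silicon. Section~\ref{sec:concl} summarizes the results and their limits.

\section{Theoretical details}
\label{sec:td}
\subsection{Method}
We use Gaussian units and write ${\bf r}=(\bm\rho,z)$. The plane $z=0$ marks the top of the solid, and $\langle\cdot\rangle$ is the average over $\bm\rho$ at fixed $z$. The field far above the solid is $F>0$. Measured from the bound atom, the energy of a point ion of charge $q=ne$ is
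\begin{equation}
U({\bf r})=K-qFv({\bf r})-\tfrac12q^2R({\bf r}).
\label{eq:U}
\end{equation}
Here $-Fv$ is the applied potential, including all local-field enhancement, and $-qR$ is the potential at the ion due to the charge that it induces. The constant
\begin{equation}
K=\Lambda+I_1+\dots+I_n-n\phi
\end{equation}
contains the binding energy $\Lambda$, the ionization energies $I_m$ and the work function $\phi$. We take $K>0$ and independent of $F$.

As in first-principles work \cite{ono,ashton}, the height of the ion is the reaction coordinate. We minimize over all lateral positions and define
\begin{equation}
E(z)=\min_{\bm\rho}U(\bm\rho,z),\qquad Q(F)=\sup_{z>0}E(z).
\label{eq:Q}
\end{equation}
The threshold $F_{\rm th}$ is the infimum of the fields at which $Q\le0$. The relation of $Q$ to the unconstrained saddle point is given in Sec.~\ref{sec:act}. For a flat ideal conductor, $v=z$ and $R=1/2z$, so that \cite{muller}
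\begin{equation}
Q_M(F)=K-\sqrt{q^3F},\qquad F_M=K^2/q^3.
\end{equation}

\subsection{Models}
\label{sec:models}
The solid contains a grounded ideal conductor $C$ with Lipschitz boundary. This includes a back contact $z\le-D$ at an arbitrary depth $D$. Its complement $\Omega$ is connected and carries a permittivity $\varepsilon({\bf r})\ge1$ and a screening coefficient $\kappa^2({\bf r})\ge0$. These are any bounded measurable functions with $\varepsilon=1$ and $\kappa=0$ for $z>0$. The structure is periodic under a lateral lattice with cell area $A$ and reciprocal vectors ${\bf g}$. Steps, overhangs, pores and graded layers are all allowed.

Away from external charges, potentials obey
\begin{equation}
-\nabla\cdot(\varepsilon\nabla u)+\kappa^2u=0\ \text{in }\Omega,\qquad u=0\ \text{on }C.
\label{eq:pde}
\end{equation}
We need two kinds of solution. The first is periodic, and for $z>0$ it reads
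\begin{equation}
v=z-z_0+\sum_{{\bf g}\ne0}v_{\bf g}e^{i{\bf g}\cdot\bm\rho-gz}.
\label{eq:v}
\end{equation}
This defines the electrical surface $z_0$ \cite{lang}. The second is a Bloch wave with any wave vector ${\bf k}\ne0$, and for $z>0$ it reads
\begin{equation}
\psi_{\bf k}=e^{i{\bf k}\cdot\bm\rho+kz}-\sum_{\bf g}\Gamma_{\bf g}({\bf k})\,e^{i({\bf k}+{\bf g})\cdot\bm\rho-|{\bf k}+{\bf g}|z}.
\label{eq:psi}
\end{equation}
We call $\Gamma({\bf k})={\rm Re}\,\Gamma_0({\bf k})$ the specular amplitude.

To construct these solutions, let $z_+=\max(z,0)$ and put $v=z_++\eta_0$ and $\psi_{\bf k}=2e^{i{\bf k}\cdot\bm\rho}\sinh(kz_+)+\eta_{\bf k}$. Then $\eta_0$ and $\eta_{\bf k}$ are the finite-energy responses to sheet sources of strength $1$ and $2ke^{i{\bf k}\cdot\bm\rho}$ on $z=0$. They exist uniquely by the Lax-Milgram theorem, since
\[
|\eta(\bm\rho,0)|^2\le D\int_{-D}^0|\partial_z\eta|^2dz .
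\]
The same inequality and the energy identity give $\langle|\eta_{\bf k}|^2\rangle\le(2kD)^2$ at $z=0$, whence
\begin{equation}
\sum_{\bf g}|\Gamma_{\bf g}({\bf k})|^2\le(1+2kD)^2.
\label{eq:l2}
\end{equation}
Weak solutions of Eq.~(\ref{eq:pde}) are continuous up to $C$, and the maximum principle and Harnack's inequality give $v>0$ in $\Omega$ (Ref.~\cite{gt}, Chap.~8). In particular $z_0\le0$.

The Coulomb potential of a unit charge at ${\bf r}'$, with $z'>0$, is a superposition of the incident waves in Eq.~(\ref{eq:psi}). For $z<z'$ the Green function is therefore
\begin{equation}
G({\bf r},{\bf r}')=\int\frac{d^2k}{2\pi k}\,e^{-i{\bf k}\cdot\bm\rho'-kz'}\psi_{\bf k}({\bf r}).
\label{eq:G}
\end{equation}
Write $G=|{\bf r}-{\bf r}'|^{-1}-H$, so that $R({\bf r})=H({\bf r},{\bf r})$. By Eq.~(\ref{eq:l2}), the expansion of $H$ converges absolutely for $z,z'>0$. The lateral average removes the terms with ${\bf g}\ne0$, and $R$ is real, so
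\begin{equation}
\langle R\rangle=\int\frac{d^2k}{2\pi k}\,\Gamma({\bf k})\,e^{-2kz}.
\label{eq:Rmean}
\end{equation}

\section{Results and discussion}
\label{sec:rd}
\subsection{Field evaporation of surface atoms}
Our main result is the following.

{\it Theorem.} For every solid of Sec.~\ref{sec:models}, every $F>0$ and every $z>0$,
\begin{equation}
E(z)\le\langle U\rangle\le K-qFd-\frac{q^2}{4d},\qquad d=z-z_0.
\label{eq:profile}
\end{equation}
Consequently
\begin{equation}
Q(F)\le K-\sqrt{q^3F},\qquad F_{\rm th}\le K^2/q^3.
\label{eq:main}
\end{equation}
Each inequality in Eq.~(\ref{eq:main}) is an equality if and only if the solid is a flat ideal conductor.

No geometrical or screening parameter appears in Eq.~(\ref{eq:main}). The result does not follow from comparison with a plane. Adding a protrusion to a conductor strengthens the image attraction, but it also decreases $v$ everywhere, and the two changes act on $U$ in opposite directions. The theorem says that the first always wins on average. Its source is an inequality that links the response at every wave vector to the response to a uniform field.

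{\it Lemma.} For every ${\bf k}\ne0$,
\begin{equation}
\Gamma({\bf k})\ge e^{2kz_0}.
\label{eq:lemma}
\end{equation}
If equality holds for two nonparallel wave vectors, the solid is a flat ideal conductor.

\subsection{Reflection of evanescent waves}
We prove the lemma by subtracting a divergence from the energy density so that a sum of squares remains. The use of a Jacobian term for this purpose is familiar from the translation method for composites \cite{milton}. Here its coefficient is chosen as a function of the applied potential $v$.

Take the $x$ axis along ${\bf k}$ and write $\psi=\psi_{\bf k}$. Subscripts $x,y,z$ denote derivatives of scalars and components of vectors. Fix $\delta>0$ and define
\begin{equation}
t=k(v+\delta),\quad b=\frac{t}{\sinh^2t},\quad \lambda=\coth t-b.
\end{equation}
With primes denoting $d/dt$, direct differentiation gives
\begin{equation}
b'+b^2=\lambda^2-1,\qquad \lambda'+2\lambda b=2(1-\lambda^2).
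\label{eq:ode}
\end{equation}
Moreover,
\begin{equation}
0<\lambda<1,\qquad 0\le kvb<1.
\label{eq:signs}
\end{equation}
These follow from $\sinh2t>2t$, $1-e^{-2t}<2t$ and $\sinh t>t$.

Let ${\bf j}={\rm Im}(\bar\psi\nabla\psi)$, and introduce the periodic quantities
\begin{align}
{\bf X}&=\varepsilon b|\psi|^2\nabla t+\lambda\,(j_x\hat{\bf z}-j_z\hat{\bf x}),\\
P&=\varepsilon|\nabla\psi|^2+\kappa^2|\psi|^2-\nabla\cdot{\bf X}.
\end{align}
We first show that $P\ge0$, and then evaluate its integral.

Put $\bm\xi=\nabla\psi-b\psi\nabla t$. Since $\nabla\cdot(\varepsilon\nabla t)=k\kappa^2v$, the first identity in Eq.~(\ref{eq:ode}) yields
\begin{align}
&\varepsilon|\nabla\psi|^2+\kappa^2|\psi|^2-\nabla\cdot(\varepsilon b|\psi|^2\nabla t)\nonumber\\
&\quad=\varepsilon B+(1-kvb)\kappa^2|\psi|^2,
\label{eq:part1}
\end{align}
where
\[
B=|\bm\xi|^2+(1-\lambda^2)|\psi|^2|\nabla t|^2 .
\]
Next let $T=t_zj_x-t_xj_z$. We have ${\bf j}={\rm Im}(\bar\psi\bm\xi)$ and
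\[
\partial_zj_x-\partial_xj_z=2\,{\rm Im}(\bar\psi_z\psi_x)=2\,{\rm Im}(\bar\xi_z\xi_x)+2bT.
\]
The second identity in Eq.~(\ref{eq:ode}) then gives
\begin{equation}
\nabla\cdot[\lambda(j_x\hat{\bf z}-j_z\hat{\bf x})]=2(1-\lambda^2)T+2\lambda\,{\rm Im}(\bar\xi_z\xi_x).
\label{eq:part2}
\end{equation}
With $\xi_\pm=\xi_z\pm i\xi_x$ and $t_\pm=t_z\pm it_x$, one has
\begin{gather*}
|\xi_\pm|^2=|\xi_z|^2+|\xi_x|^2\mp2\,{\rm Im}(\bar\xi_z\xi_x),\\
{\rm Re}\,[\bar\psi(\bar t_+\xi_+-\bar t_-\xi_-)]=-2T.
\end{gather*}
Subtracting Eq.~(\ref{eq:part2}) from Eq.~(\ref{eq:part1}), we obtain
\begin{align}
P={}&\tfrac12(1+\lambda)\,|\xi_++(1-\lambda)\psi t_+|^2\nonumber\\
&+\tfrac12(1-\lambda)\,|\xi_--(1+\lambda)\psi t_-|^2\nonumber\\
&+|\xi_y|^2+(1-\lambda^2)|\psi|^2t_y^2\nonumber\\
&+(\varepsilon-1)B+(1-kvb)\kappa^2|\psi|^2.
\label{eq:squares}
\end{align}
Every term is nonnegative by Eq.~(\ref{eq:signs}).

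No smoothness of $\varepsilon$ or $\kappa$ is needed here. Extended by zero into $C$, both $v$ and $\psi$ are locally bounded and have locally square-integrable gradients. Because $\delta>0$, the same is true of $b$ and $\lambda$. Equation~(\ref{eq:part1}) then follows in the weak sense from the equation for $v$, and Eq.~(\ref{eq:part2}) follows by mollification. There is no flux through $C$, where $\psi$ vanishes.

Now integrate $P$ over one cell below a height $Z>0$. By Eq.~(\ref{eq:pde}), the first two terms of $P$ integrate to $A\,{\rm Re}\langle\bar\psi\psi_z\rangle$. Using $-j_x={\rm Re}(i\bar\psi\psi_x)$, we find
\begin{align}
\frac1A\int_{z<Z}P={}&{\rm Re}\,\langle\bar\psi(\psi_z+i\psi_x)\rangle\nonumber\\
&+\langle(1-\lambda)j_x-bt_z|\psi|^2\rangle,
\label{eq:flux}
\end{align}
with both averages taken at $z=Z$.

The operator $\partial_z+i\partial_x$ annihilates the incident wave. With ${\bf p}={\bf k}+{\bf g}$, the first term of Eq.~(\ref{eq:flux}) is thus
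\[
2k\Gamma({\bf k})-\sum_{\bf g}(p+p_x)|\Gamma_{\bf g}|^2e^{-2pZ},
\]
which tends to $2k\Gamma({\bf k})$ as $Z\to\infty$.

In the second term, $b$ and $1-\lambda$ are $O(Ze^{-2kZ})$. Up to exponentially small relative errors, $|\psi|^2=e^{2kZ}$, $j_x=ke^{2kZ}$ and $t_z=k$. Also $t-k(Z-z_0+\delta)\to0$ uniformly. Since $1-\lambda-b=-2/(e^{2t}-1)$, this term tends to $-2ke^{2k(z_0-\delta)}$. Hence
\begin{equation}
\Gamma({\bf k})-e^{2k(z_0-\delta)}=\frac1{2kA}\int_{\rm cell}P\ \ge0.
\label{eq:identity}
\end{equation}
Letting $\delta\to0$ proves Eq.~(\ref{eq:lemma}).

Suppose that equality holds. Fatou's lemma shows that the right-hand side of Eq.~(\ref{eq:squares}), taken at $\delta=0$, vanishes almost everywhere in $\Omega$. Its last line gives $\kappa^2\psi=0$ and $(\varepsilon-1)\nabla\psi=0$, so $\psi$ is harmonic in $\Omega$. Being nonconstant, $\psi$ and its gradient vanish only on null sets. It follows that $\kappa=0$ and $\varepsilon=1$ almost everywhere, and the third line gives $v_y=0$. Equality for a second direction of ${\bf k}$ removes all lateral dependence of $v$, so $v=z-z_0$ throughout $\Omega$. As $v$ vanishes on the boundary, $\Omega$ is the half-space $z>z_0$. This completes the proof of the lemma.

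Two limits provide checks, in which we use that $\Gamma e^{-2kz_0}$ is independent of the origin of $z$. For a flat Thomas-Fermi half-space with $\varepsilon=1$,
\[
\ln\Gamma-2kz_0=2[k/\kappa-{\rm arcsinh}(k/\kappa)]\ge0.
\]
For a conductor with a small corrugation of Fourier amplitudes $\zeta_{\bf g}$, the same quantity is, to second order,
\[
k\sum_{\bf g}|\zeta_{\bf g}|^2\,(|{\bf k}+{\bf g}|+|{\bf k}-{\bf g}|-2g)\ge0.
\]

\subsection{Activation energy}
\label{sec:act}
We now prove the theorem. Equations~(\ref{eq:v}) and (\ref{eq:Rmean}) give $\langle v\rangle=d$ and
\begin{gather}
\langle R\rangle=\frac1{2d}+s(z),\\
s(z)=\int\frac{d^2k}{2\pi k}\,[\Gamma({\bf k})-e^{2kz_0}]\,e^{-2kz}\ge0.
\end{gather}
A minimum cannot exceed an average, so Eq.~(\ref{eq:profile}) follows. The inequality $qFd+q^2/4d\ge\sqrt{q^3F}$ then gives Eq.~(\ref{eq:main}).

Unless the solid is a flat ideal conductor, the bracket in $s$ is positive for almost every ${\bf k}$. Then $s$ is positive and decreasing, and is bounded away from zero on each interval $0<z\le Z$. The right-hand side of Eq.~(\ref{eq:profile}) tends to $-\infty$ at large $z$, so $Q<Q_M$. This gap is locally uniform in $F$, and therefore $F_{\rm th}<F_M$. The theorem is proved.

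The same argument covers two extensions. Patch potentials can be added to Eq.~(\ref{eq:U}), because their lateral mean above the solid is a constant that belongs to $\phi$. Also, by Jensen's inequality, the free energy $-k_B\Theta\ln\langle e^{-U/k_B\Theta}\rangle$ obeys the bound in Eq.~(\ref{eq:profile}) at every temperature $\Theta$.

{\it Relation to the saddle point.} The profile $E(z)$ is concave. If it has a differentiable maximum at some $z_m>0$, then $Q$ is also the lowest barrier over {\it all} paths from the solid to infinity.

To see this, note that the electrostatic energy of a test charge density $f$ in the vacuum is determined by
\begin{equation}
\int\!\!\int fGf=\max_u\int\Big[2fu-\frac{\varepsilon|\nabla u|^2+\kappa^2u^2}{4\pi}\Big],
\label{eq:var}
\end{equation}
where $u=0$ on $C$. This is at most its free-space value, so $H$ is a positive semidefinite kernel. Since $H$ is harmonic in each argument, $\nabla^2R=2\nabla\cdot\nabla'H\ge0$. Thus $U$ is superharmonic in the vacuum. The minimum principle in a slab, applied to $U$ minus a linear function of $z$, shows that $E$ is concave.

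Let ${\bf r}_m$ be a lateral minimizer at $z_m$. The function $U(\bm\rho_m,z)-E(z)$ has a minimum at $z_m$, so $U_z({\bf r}_m)=E'(z_m)=0$. For $\tau>0$, cut the set $\{U<Q+\tau\}$ along $z=z_m$, identifying points modulo the lattice. Consider the two components adjacent to ${\bf r}_m$. If either had compact closure in the vacuum, then $U\ge Q$ would hold on its boundary, and hence inside it. The analytic function $U$ is not constant there, so Hopf's boundary lemma \cite{gt} would give $U_z({\bf r}_m)\ne0$, a contradiction. The upper component therefore reaches infinity and the lower one reaches the solid. This gives an escape path with $U<Q+\tau$. Conversely, every escape path crosses $z=z_m$, where $U\ge Q$.

If the maximum of $E$ is a cusp, the optimal lateral position jumps there. In that case, or if $E$ has no interior maximum, we have bounded only the constrained barrier of Eq.~(\ref{eq:Q}).

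{\it Finite supercells.} A periodic calculation at fixed external field lifts one ion in every cell. If ${\bf L}$ runs over the supercell lattice, the energy per ion is
\begin{equation}
U_{\rm cell}({\bf r})=U({\bf r})+\tfrac12q^2\sum_{{\bf L}\ne0}G({\bf r},{\bf r}+{\bf L}).
\end{equation}
The maximum principle gives $G\ge0$, so the supercell can only raise the barrier.

For this array, the integral $\int d^2k/(2\pi)^2$ in Eq.~(\ref{eq:G}) is replaced by $A^{-1}\sum_{\bf g}$, with $A$ and ${\bf g}$ now those of the supercell. The ${\bf g}=0$ term is $4\pi v/A$, whose mean depends only on $d$. Hence $\langle U_{\rm cell}\rangle$ differs from its value for a flat conductor at $z_0$ by
\[
-\frac{\pi q^2}{A}\sum_{{\bf g}\ne0}\frac{\Gamma({\bf g})-e^{2gz_0}}{g}\,e^{-2gz}\le0.
\]
Evaluating the flat case by images, we obtain
\begin{gather}
\langle U_{\rm cell}\rangle\le K-qFd-\frac{q^2}{4d}+\Delta(d),
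\label{eq:cell}\\
\Delta(d)=\frac{q^2}2\sum_{{\bf L}\ne0}\Big(\frac1L-\frac1{\sqrt{L^2+4d^2}}\Big).
\end{gather}
The threshold in the supercell is therefore at most
\begin{equation}
F_{\rm cell}=\sup_{d>0}\frac{K-q^2/4d+\Delta(d)}{qd},
\label{eq:Fcell}
\end{equation}
again for any shape and any screening. The numerator is concave in $d$, as its reciprocal-space form shows, so a local maximum of the ratio is global.

\subsection{Local-field enhancement}
The theorem shows that local fields cannot raise the barrier above $Q_M$. We next limit how far they can lower it. Let $h=\max_{\bm\rho}v(\bm\rho,0)$. For an ideal conductor, $h$ is at most the peak-to-valley height, and for a flat screening medium it is the penetration depth $-z_0$.

The maximum principle gives $v\le z+h$ for $z>0$. Restricting Eq.~(\ref{eq:var}) to functions that vanish for $z\le0$ gives $R\le1/2z$. On the plane $z=\sqrt{q/4F}$ we thus have $U\ge Q_M-qFh$, and so
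\begin{equation}
Q_M(F)-qFh\le Q(F)\le Q_M(F).
\label{eq:two}
\end{equation}
The lower bound holds for every escape path, since each must cross this plane.

Consider now sites 1 and 2 on two different surfaces. Equation~(\ref{eq:two}) shows that
\begin{equation}
K_2-K_1>qFh_2\quad\Longrightarrow\quad Q_1<Q_2,
\end{equation}
whatever the shape of surface 1. At equal work function the left-hand side is $\Lambda_2-\Lambda_1$. This is a sufficient condition for the ordering by bond strength proposed in Ref.~\cite{ono}. In particular, an atom of a flat ideal conductor has a higher threshold than any equally or less strongly bound atom of the same species on any other surface with that work function. The condition is restrictive when surface 2 is itself stepped, because $qFh_2$ can then be several eV.

\subsection{Application to Si(001)}
We take the binding energies of Ref.~\cite{ono}, together with the standard values $I_1=8.15$~eV, $I_2=16.35$~eV and $\phi=4.85$~eV. Every charge state gives a ceiling, and Si$^{2+}$ gives a lower one than Si$^+$ or Si$^{3+}$. For this ion, $K=\Lambda+14.80$~eV and $q^2=57.6$~eV\,\AA.

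The supercell of Ref.~\cite{ono} measures $23.03\times7.68$~\AA$^2$. For it, $\Delta=0.69$, 0.78 and 0.89~eV at $d=1.35$, 1.45 and 1.55~\AA, a range that contains the maxima in Eq.~(\ref{eq:Fcell}). Table~\ref{tbl:1} lists the results. The values of $F_M$ are those of M\"uller's formula. What is new is that they are upper bounds for the rough, penetrable surface.

\begin{table}[t]
\caption{Ceilings on the threshold for Si$^{2+}$, for an isolated ion ($F_M$) and in the supercell of Ref.~\cite{ono} ($F_{\rm cell}$). Energies are in eV and fields in V/\AA.}
\begin{tabular}{c|cc|ccc}
\hline\hline
Site & $\Lambda$ & $K$ & $F_M$ & $F_{\rm cell}$ & Ref.~\cite{ono}\\ \hline
adatom & 5.04 & 19.84 & 3.42 & 3.69 & 3.0--3.5\\
$S_A$ step & 5.86 & 20.66 & 3.71 & 3.97 & 3.5--4.0\\
terrace & 6.03 & 20.83 & 3.77 & 4.03 & $>4.0$\\
\hline\hline
\end{tabular}
\label{tbl:1}
\end{table}

All three first-principles ranges are compatible with $F_{\rm cell}$. The terrace range lies above the isolated-ion ceiling, which suggests that it is raised by repulsion between periodic copies of the ion. Of the six nonzero barriers that Ref.~\cite{ono} reports at finite field, five satisfy even Eq.~(\ref{eq:main}). The sixth, 0.24~eV for the terrace at 4.0~V/\AA, exceeds the supercell bound of 0.08~eV. The excess is smaller than the 0.2~eV by which the bound moves when $\phi$ changes by 0.1~eV. It may also reflect bond breaking close to the surface, which Eq.~(\ref{eq:U}) does not describe. This comparison illustrates the bounds and forms no part of their proof.

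\section{Conclusion}
\label{sec:concl}
We have shown that every periodic surface with local linear screening reflects evanescent waves at least as strongly as a flat ideal conductor placed at its electrical surface. It follows that the height-constrained activation energy never exceeds $K-\sqrt{q^3F}$, and that the threshold never exceeds $K^2/q^3$, with equality only for the flat ideal conductor. The bound extends to the true saddle point whenever the energy profile has a differentiable maximum, and it has an explicit counterpart for supercells.

These results concern the electrostatic barrier met by the departing ion. They do not cover nonlinear or nonlocal screening, or a separate short-range barrier such as the rollover step found for tungsten \cite{ashton}. Within this scope, the binding energy and work function set a ceiling on the threshold, and roughness and field penetration can only bring the threshold below it.

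\begin{thebibliography}{99}
\bibitem{muller} E. W. M\"uller, Phys. Rev. {\bf 102}, 618 (1956).
\bibitem{forbes} R. G. Forbes, Appl. Surf. Sci. {\bf 87}, 1 (1995).
\bibitem{marquis} E. A. Marquis {\it et al.}, {\it Frontiers of atom probe tomography physics, data processing, and analysis}, arXiv:2603.10276.
\bibitem{ono} T. Ono and K. Hirose, {\it First-principles study on field evaporation for silicon atom on Si(001) surface}, arXiv:cond-mat/0307683.
\bibitem{sanchez} C. G. S\'anchez, A. Y. Lozovoi, and A. Alavi, Mol. Phys. {\bf 102}, 1045 (2004).
\bibitem{yao} L. Yao, T. Withrow, O. D. Restrepo, W. Windl, and E. A. Marquis, Appl. Phys. Lett. {\bf 107}, 241602 (2015).
\bibitem{ashton} M. Ashton, A. Mishra, J. Neugebauer, and C. Freysoldt, Phys. Rev. Lett. {\bf 124}, 176801 (2020).
\bibitem{rahman} T. S. Rahman and A. A. Maradudin, Phys. Rev. B {\bf 21}, 504 (1980).
\bibitem{clinton} W. L. Clinton, M. A. Esrick, and W. S. Sacks, Phys. Rev. B {\bf 31}, 7540 (1985).
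\bibitem{solis} F. J. Solis and M. Olvera de la Cruz, {\it Pimples reduce and dimples enhance flat dielectric surface image repulsion}, arXiv:2105.14392.
\bibitem{lang} For the coincidence of the electrical surface with the asymptotic image plane of a flat metal, see N. D. Lang and W. Kohn, Phys. Rev. B {\bf 7}, 3541 (1973).
\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. (Springer, Berlin, 1983).
\bibitem{milton} G. W. Milton, {\it The Theory of Composites} (Cambridge University Press, Cambridge, 2002). The method is due to Murat and Tartar, and to Lurie and Cherkaev.
\end{thebibliography}

\end{document}
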